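\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{exmp}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\tr}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\OLS}{\mathsf{OLS}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\KL}{KL}

\title[Optimal Private Longitudinal Linear Regression]{Optimal Differentially Private Longitudinal Linear Regression for Panels of Any Length}
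\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In longitudinal linear regression each of $n$ users contributes $T$ dependent observations with $d$ covariates, and user-level privacy protects every trajectory as a whole. Sopa, Avella Medina and Rush gave an error bound and a central limit theorem for this problem under $\mu$-Gaussian differential privacy. They assume bounded dimension, strong mixing and $T\gtrsim\log^2n$. We remove these three restrictions and improve the bound, using a polynomial-time estimator that adapts to the noise level. For a class of designs defined by moment conditions, we then determine the minimax error up to constants, including its logarithmic factor and its dependence on the prior bound on the coefficients. In bounded dimension we also determine the cost of high confidence and of an unknown noise level. Finally, our estimator is asymptotically equivalent to pooled least squares and yields valid private confidence sets, for fixed or growing $T$, under a condition on $\mu$ whose order cannot be improved.
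\end{abstract}

\maketitle

\section{Introduction}
Differential privacy (DP) limits what a published statistic can reveal about any one participant \citep{dwork2006}. The protection is paid for in accuracy, and the basic statistical question is how high the price has to be.

For linear regression with one observation per participant, the price is known up to logarithmic factors \citep{cai2021,varshney2022,liu2023,brown2024}. \citet{bombari2025} removed these factors for Gaussian data when the privacy parameter is fixed and the dimension is proportional to the sample size. In a longitudinal study each of $n$ users supplies $T$ observations, all of which must be protected together. This is user-level DP (uDP). For iid observations, the uDP rates for mean estimation and convex optimization are again known up to logarithmic factors \citep{levy2021,agarwal2025,lowy2026}. \citet{roth2025} treat dependent data, including longitudinal regression, under log-Sobolev conditions.

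The work closest to ours is \citet{sopa2026}, who privately average the users' own least squares fits under user-level $\mu$-Gaussian DP ($\mu$-uGDP). Their main result, Theorem 4.6, bounds the error with probability $1-\xi$ by a multiple of
\begin{equation}\label{eq:old}
\frac{\sigma}{\sqrt T}\Big[\sqrt{\frac{d+\log(1/\xi)}{n}}+\frac{\sqrt{(d+R\log(R/\xi))(d+\log(n/\xi))}}{n\mu}\Big].
\end{equation}
Here $\sigma$ is the noise level, $B$ is a prior bound on the coefficients, and $R\gtrsim\log(B\sqrt T)$ is the number of rounds in a search for the trimming radius. The theorem requires $d=O(1)$, strongly mixing covariates and errors, $T\gtrsim\log^2(nT/\xi)$ and $n\mu\gtrsim\sqrt{R\log(R/\xi)}$. Asymptotic normality requires, in addition, moment bounds on the inverse Gram matrix of every user. No lower bound is given.

Our main contributions are the following.
\begin{enumerate}[(a)]
\item \textbf{Adaptive uDP estimating equations:} We give a private algorithm for solving a linear estimating equation whose noise level is only known to lie in one of $J\le R$ dyadic ranges. The quantity $R\log(R/\xi)$ becomes $\log(J/\xi)$ in the error bound, and $R+\log(1/\xi)$ in the sample size condition for bounded $d$ (Theorem \ref{thm:root}).
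\item \textbf{uDP regression for every $T$ and $d$:} The resulting estimator runs in polynomial time. It needs no mixing, no stationarity and no lower bound on $T$, and the individual Gram matrices may be singular (Theorem \ref{thm:main}).
\item \textbf{The minimax rate:} We describe designs by an effective panel length $m$, which can be taken equal to $\min(d,T)$ under mixing and to $1$ under arbitrary dependence. For known $\sigma$, $\mu\le1$, failure probability $1/200$ and $n\gtrsim(d/m)\log(2d)$, the minimax error has order
\begin{equation}\label{eq:rateintro}
\min\Big\{B,\ \frac{\sigma}{\sqrt T}\Big[\sqrt{\frac dn}+\frac{d}{n\mu}\sqrt{1+\frac1m\log_+\frac{n\mu}{d}}\,\Big]+Be^{-\Theta(n^2\mu^2/d)}\Big\}
\end{equation}
(Theorem \ref{thm:minimax}). For bounded $d$, both improvements in (a) are optimal (Theorem \ref{thm:adapt}).
\item \textbf{uDP inference:} In fixed dimension the estimator agrees with pooled least squares to first order, and a private sandwich estimator gives asymptotically valid confidence sets (Theorems \ref{thm:main} and \ref{thm:inference}).
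\end{enumerate}

Section \ref{sec:prelim} fixes notation and recalls Gaussian DP. Section \ref{sec:root} presents the core algorithm. Section \ref{sec:reg} applies it to regression and gives the lower bounds, and Section \ref{sec:inf} treats inference. Section \ref{sec:disc} lists what our results leave open. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $\log_+x=\max(\log x,0)$. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, $\preceq$ is the positive semidefinite order, and $\clip_r(x)$ is the projection of $x$ onto the centered ball of radius $r$. Throughout, $\xi\in(0,1/2]$ is a failure probability. Positive constants $C$ and $c$ may change from line to line. They depend only on the parameter $a$ of Section \ref{sec:root} or the parameter $K$ of Section \ref{sec:reg}, and in asymptotic statements also on $d$.

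\subsection{Gaussian Differential Privacy}
A dataset consists of one record per user. Two datasets are neighbors if they differ in one record. The sensitivity of a statistic is the largest Euclidean distance between its values on two neighbors.

\begin{definition}
A randomized statistic is $\mu$-uGDP if, for any two neighbors and any $\alpha\in[0,1]$, every level $\alpha$ test of one against the other based on the output has power at most $\Phi(\Phi^{-1}(\alpha)+\mu)$. Here $\Phi$ is the standard normal distribution function.
\end{definition}

\begin{proposition}[\citealt{dong2022}]\label{prop:gdp}\
\begin{enumerate}[(i)]
\item Adding $N(0,(\Delta/\mu)^2I)$ noise to a statistic of sensitivity at most $\Delta$ is $\mu$-uGDP.
\item An adaptive composition of $\mu_j$-uGDP statistics, with the $\mu_j$ fixed in advance, is $(\sum_j\mu_j^2)^{1/2}$-uGDP, and so is any post-processing of it.
\item The laws of a $\mu$-uGDP statistic on two datasets that differ in $k$ records are the images of $N(0,1)$ and $N(k\mu,1)$ under a common Markov kernel. Hence their Kullback--Leibler divergence is at most $k^2\mu^2/2$ and their $\chi^2$-divergence is at most $e^{k^2\mu^2}-1$.
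\end{enumerate}
\end{proposition}
Part (iii) combines group privacy with Blackwell's theorem.

\subsection{Probability theory}
\begin{definition}
A random vector $Z$ has sub-Gaussian proxy $\Sigma\succeq0$ if $\E e^{u^\tr Z}\le e^{u^\tr\Sigma u/2}$ for every $u$. This implies $\E Z=0$ and $\E ZZ^\tr\preceq\Sigma$.
\end{definition}
Mixing appears only in an example. The strong mixing coefficient $\alpha(k)$ of a process is the supremum of $|\Prob(E\cap E')-\Prob(E)\Prob(E')|$ over $t$, events $E$ determined by times up to $t$, and events $E'$ determined by times from $t+k$ on.

\section{Adaptive differentially private estimating equations}\label{sec:root}
Suppose that user $i$ holds a symmetric matrix $A_i\in\R^{d\times d}$ and a vector $b_i\in\R^d$, and put $g_i(\theta)=b_i-A_i\theta$. We want to release the root of $\sum_ig_i(\theta)=0$. Mean estimation is the case $A_i=I$. Our algorithm sees the data only through
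\[
f(\theta,r)=\frac1n\#\{i:\|g_i(\theta)\|>r\}\qquad\text{and}\qquad\bar g(\theta,r)=\frac1n\sum_{i=1}^n\clip_r(g_i(\theta)),
\]
which have sensitivities at most $1/n$ and $2r/n$.

The public parameters are $a\in(0,1/2]$, $\Lambda\ge1$, $m\ge1$, a radius $B$, a smallest scale $s_0>0$ and a number of scales $J\ge1$. Set
\begin{gather*}
D_0=d+\log\frac1\xi,\qquad D=d+\log\frac J\xi,\qquad R=J+\log_+\frac{B}{s_0\sqrt m},\\
\delta=\frac{\sqrt{\Lambda D}}{n\mu},\qquad\psi(p)=\sqrt{\log\frac ep+\frac{D_0}{np}}\quad(0<p\le1).
\end{gather*}
Note that $\psi(p)$ is decreasing and $\sqrt p\,\psi(p)$ is increasing.

\begin{definition}\label{def:regular}
The array $(A_i,b_i)_{i=1}^n$ is \emph{regular at scale $s$ with root $\theta^*$} if $\sum_ig_i(\theta^*)=0$ and the following hold for all $p\in(0,1]$ and $S\subseteq[n]$.
\begin{enumerate}
\item[(R1)] $0\preceq A_i\preceq\Lambda I$ for all $i$, $\frac1n\sum_{i}A_i\preceq I$, and $\frac1n\sum_{i\in S}A_i\succeq aI$ if $|S|\ge(1-a)n$.
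\item[(R2)] $\|\frac1n\sum_{i\in S}g_i(\theta^*)\|\le s\min(\sqrt p,\sqrt\Lambda\,p)\,\psi(p)$ if $|S|\le pn$.
\item[(R3)] $f\big(\theta^*,s\sqrt\Lambda(\sqrt m+\psi(p))\big)\le p$.
\end{enumerate}
\end{definition}

The method has two phases. The first, Algorithm \ref{alg:locate}, takes noisy clipped gradient steps. It enlarges the radius when a noisy count reports that many users are clipped, and halves it otherwise. It never stops early, so later rounds can undo a wrong decision, and only the total noise over all rounds has to be controlled. We state it for general statistics $P$ and $U$ because we use it twice.

The second phase is the loop of Algorithm \ref{alg:root}. Each step chooses a radius that clips a small prescribed fraction of the users, by a binary search that tolerates errors. Most of the privacy budget of this phase goes to its last few steps. The constants $C_1$ and $C_2$ depend only on $a$ and are fixed in the proof of Lemma \ref{lem:refine}.

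\begin{algorithm}[ht]
\small
\caption{DP localization \hfill \textsc{Locate}$(P,U,\gamma,\rho_0,N,\nu)$}\label{alg:locate}
\begin{algorithmic}[1]
\STATE \textbf{Init:} $\theta_0\gets0$, \ $\tau\gets\gamma\sqrt{2N}/\nu$
\FOR{$t=0,\dots,N-1$}
\STATE $\theta_{t+1}\gets\theta_t+U(\theta_t,\rho_t)+\tau\rho_tZ_t$, \quad $Z_t\sim N(0,I_d)$
\STATE $\rho_{t+1}\gets8\rho_t$ if $P(\theta_t,\rho_t)+\tau z_t>2$, and $\rho_{t+1}\gets\rho_t/2$ otherwise, \quad $z_t\sim N(0,1)$
\ENDFOR
\STATE \textbf{Output:} the center of a smallest ball that is centered at one of $\theta_1,\dots,\theta_N$ and contains more than half of them
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\small
\caption{DP root of a linear estimating equation \hfill \textsc{DPClipRoot}}\label{alg:root}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $(A_i,b_i)_{i=1}^n$ and $\mu,\xi,a,\Lambda,m,B,s_0,J$, with $\delta<1$
\STATE \textbf{Set:} $\lambda\gets16\sqrt{6\Lambda/a}$, \ $F_1\gets200(\sqrt m+\psi(a/6))/a$, \ $M\gets\lceil(2/a)\log(1/\delta)\rceil$
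\STATE \textbf{Set:} $p_0\gets\max(\delta/\sqrt\Lambda,\delta^2)$, \ $q\gets\sqrt m+\psi(p_0)$, \ $v_M\gets3F_1$
\STATE \textbf{Define:} $P(\theta,\rho)=3f(\theta,\lambda\rho)/a$ and $U(\theta,\rho)=\bar g(\theta,\lambda\rho)$
\STATE $\theta\gets\textsc{Locate}\big(P,\,U,\,(3/a+2\lambda)/n,\,B+2^Js_0F_1,\,\lceil160R/a\rceil,\,\mu/2\big)$
\FOR{$k=M,M-1,\dots,1$}
\STATE $p_k\gets C_1k^4p_0$, \quad $\kappa_k\gets\sqrt\Lambda\,(q+v_k/\sqrt{p_k})$, \quad $v_{k-1}\gets(1-a/2)v_k+C_2k^4\delta q$
\STATE $\hat\jmath\gets$ the search of Lemma \ref{lem:search} on $\big(f(\theta,2^{j-1}s_0\kappa_k)\big)_{j\in[J]}$, with $p=p_k$ and $\nu=\mu/(4k)$
\STATE $r\gets2^{\hat\jmath-1}s_0\kappa_k$, \quad $\theta'\gets\theta$
\STATE $\theta\gets\theta'+\bar g(\theta',r)+\frac{8kr}{n\mu}Z$, \quad $Z\sim N(0,I_d)$
\ENDFOR
\STATE \textbf{Output:} $\hat\theta_\DP\gets\theta$, together with the last center $\theta'$ and the last radius $r$
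\end{algorithmic}
\end{algorithm}

In the next theorem the data are fixed, and probabilities refer to the noise drawn by the algorithm. The proof is in Appendix \ref{app:root}.

\begin{theorem}\label{thm:root}
Algorithm \ref{alg:root} is $\mu$-uGDP. Suppose that its input is regular at a scale $s\in[s_0,2^{J-1}s_0]$ with a root satisfying $\|\theta^*\|\le B+s\psi(1)$, and that $n\mu\ge C\sqrt{\Lambda(dR+\log(1/\xi))}$. Then, with probability at least $1-\xi/2$,
\begin{equation}\label{eq:rootbound}
\|\hat\theta_\DP-\theta^*\|\le Cs\Big[\delta\sqrt{m+\log\frac1\delta}+\sqrt{\min(1,\sqrt\Lambda\,\delta)\frac{D_0}{n}}\,\Big].
\end{equation}
The algorithm evaluates $f$ and $\bar g$ a total of $O(R+\log(e/\delta)\log(2J))$ times.
\end{theorem}

\subsection{Discussion}
\citet[Section 3.1]{sopa2026} raise the question of whether the cost $R\log(R/\xi)$ of their radius search can be lowered. Theorem \ref{thm:root} lowers it to $\log(J/\xi)$, and Theorem \ref{thm:adapt} shows that this much is unavoidable.

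Several ingredients have precedents. Shrinking a clipping ball is the idea of \citet{biswas2020}, and \citet{sopa2026} control the shrinking by noisy counts. \citet{andrew2021} move a clipping radius in both directions to track a quantile, and \citet{huang2021} choose it by private binary search. Our search adapts the backtracking method of \citet{feige1994}; see \citet[Appendix A.4]{steinke2025} for noisy binary search in DP. The output rule of Algorithm \ref{alg:locate} is the metric median used by \citet{hsu2016}.

\section{Differentially private longitudinal linear regression estimation}\label{sec:reg}
\subsection{Set-up and assumptions}
We observe
\[
y_{i,t}=\beta^\tr x_{i,t}+\varepsilon_{i,t},\qquad i\in[n],\ t\in[T],\qquad\|\beta\|\le B.
\]
Stacking the rows of user $i$ gives $Y_i=X_i\beta+\varepsilon_i$. The pairs $(X_i,\varepsilon_i)$ are independent across users, but need not be identically distributed. Let $G_i=X_i^\tr X_i/T$ and $\Gamma=\frac1n\sum_i\E G_i$.

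\begin{assumption}[Design]\label{ass:design}
For some $K\ge1$ and $m\in[1,d]$, all $i\in[n]$ and all unit vectors $u$,
\[
\Gamma\succeq K^{-1}I,\qquad\E(u^\tr G_iu)^2\le K^2,\qquad\E G_i^2\preceq K^2\frac dm I.
\]
\end{assumption}

\begin{assumption}[Errors]\label{ass:errors}
Conditionally on $X_i$, the vector $\varepsilon_i$ has sub-Gaussian proxy $\sigma^2I_T$.
\end{assumption}

We call $m$ the effective panel length. The following examples are verified in Appendix \ref{app:examples}.

\begin{exmp}\label{ex:mixing}
Suppose that $\lambda_{\min}(\Gamma)$ is bounded below and that $\E(u^\tr x_{i,t})^4$ is bounded above, uniformly over $i$, $t$ and unit vectors $u$. Then Assumption \ref{ass:design} holds with $m=1$, whatever the dependence over time. If also $\E(u^\tr x_{i,t})^8$ and the mixing sums $\sum_k\alpha(k)^{1/2}$ of the covariates are uniformly bounded, it holds with $m=\min(d,T)$. In both cases $K$ depends only on these bounds.
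\end{exmp}

\begin{exmp}\label{ex:groups}
Let $y_{i,t}=(\beta+z_i\vartheta)^\tr x_{i,t}+\varepsilon_{i,t}$, with fixed but sensitive labels $z_i\in\{0,1\}$. Suppose that each group satisfies Assumption \ref{ass:design} and contains a fraction of the users that is bounded below. Then the covariates $(x_{i,t},z_ix_{i,t})$ satisfy Assumption \ref{ass:design} with the same $m$ and a larger $K$.
\end{exmp}

By Example \ref{ex:mixing}, our assumptions follow from Assumptions 4.1 and 4.2 of \citet{sopa2026}. By Example \ref{ex:groups}, their two-group model needs no separate treatment here.

\subsection{uDP regression estimation}
Fix a truncation level $H\ge4K^3$. If $\trace G_i>Hd$, let $W_i=0$. Otherwise let $W_i$ be the orthogonal projector onto the span of the eigenvectors of $G_i$ with eigenvalue at most $Hd/m$. Put
\begin{equation}\label{eq:pairs}
A_i=\frac{W_iG_i}{2K},\qquad b_i=\frac{W_iX_i^\tr Y_i}{2KT},\qquad\Lambda=\frac{Hd}{m},\qquad a=\frac1{64K^4}.
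\end{equation}
Since $W_i$ depends on $X_i$ alone, the truncation does not bias the estimating equation.

Suppose that $\sigma$ is known to lie in $[\sigma_0,2^{J-1}\sigma_0]$; a known noise level is the case $J=1$. Let $\hat\beta_\DP$ be the output of Algorithm \ref{alg:root} on \eqref{eq:pairs} with $s_0=C_3\sigma_0/\sqrt T$, where $C_3\ge1$ is the constant of Lemma \ref{lem:errors}. Thus $R\le J+\log_+(B\sqrt{T/m}/\sigma_0)$. Write $\hat\beta_\OLS$ for pooled least squares, and set
\[
\Omega=\frac1{nT\sigma^2}\sum_{i=1}^n\E[X_i^\tr\varepsilon_i\varepsilon_i^\tr X_i],\qquad V=\frac{\sigma^2}{nT}\Gamma^{-1}\Omega\Gamma^{-1}.
\]

In asymptotic statements $n\to\infty$ with $d$ and $K$ fixed. The quantities $T,\mu,B,\sigma,\sigma_0,J$ and the law of the data may depend on $n$ in any way, subject to
\begin{equation}\label{eq:growth}
\Delta_n:=\frac{\log(2J)\log n}{n\mu^2}+\frac{R}{n^2\mu^2}\to0.
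\end{equation}
In that setting we run the algorithm with $m=1$ and $H=1/\xi\to\infty$, where $H\le\log n$ and $H^2\Delta_n\to0$. The following theorem is proved in Appendix \ref{app:main}.

\begin{theorem}\label{thm:main}
Let $T\ge1$ and $d\ge1$ be arbitrary.

\textbf{(a) Privacy.} $\hat\beta_\DP$ is $\mu$-uGDP.

\textbf{(b) Error Bound.} Take $H=4K^3$. Let Assumptions \ref{ass:design} and \ref{ass:errors} hold, and suppose that
\begin{equation}\label{eq:samplesize}
n\ge C\frac dm\log\frac{2d}{\xi}\qquad\text{and}\qquad n\mu\ge C\sqrt{\frac dm\Big(dR+\log\frac1\xi\Big)}.
\end{equation}
Then, with probability at least $1-\xi$ and with $D=d+\log(J/\xi)$,
\begin{equation}\label{eq:mainbound}
\|\hat\beta_\DP-\beta\|\le\frac{C\sigma}{\sqrt T}\Big[\sqrt{\frac{d+\log(1/\xi)}{n}}+\frac{\sqrt{dD}}{n\mu}\sqrt{1+\frac1m\log_+\frac{n\mu}{\sqrt{dD}}}\,\Big].
\end{equation}

\textbf{(c) Asymptotic Normality.} Under Assumptions \ref{ass:design} and \ref{ass:errors} and condition \eqref{eq:growth},
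\[
\frac{\sqrt{nT}}{\sigma}(\hat\beta_\DP-\hat\beta_\OLS)\overset p\to0.
\]
If moreover $\liminf\lambda_{\min}(\Omega)>0$, then $V^{-1/2}(\hat\beta_\DP-\beta)\overset d\to N(0,I_d)$.
\end{theorem}

For bounded $d$ and $\mu\le1$, the factor $\sqrt{R\log(R/\xi)\log(n/\xi)}$ in \eqref{eq:old} has become at most $\sqrt{\log(J/\xi)\log(n\mu)}$. Part (c) allows $T$ to stay fixed and needs no moments of $G_i^{-1}$.

The estimator of \citet{sopa2026} does not need to be told a design constant such as $K$. In their setting of long panels, the improvement can be had without it as well.

\begin{corollary}\label{cor:local}
Run Algorithm \ref{alg:root} with $A_i=I$, $b_i=X_i^\dagger Y_i$, $\Lambda=1$, $m=d$ and $a=1/2$, where $\dagger$ is the pseudoinverse, and let $\bar\beta=\frac1n\sum_ib_i$. The output is $\mu$-uGDP. Let Assumption \ref{ass:errors} hold and condition on a design with $G_i\succeq\lambda_0I\succ0$ for all $i$. Suppose that $s=C_3\sigma/\sqrt{\lambda_0T}$ lies in $[s_0,2^{J-1}s_0]$ and that $n\mu\ge C\sqrt{dR+\log(1/\xi)}$. Then, with probability at least $1-\xi$,
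\[
\|\hat\theta_\DP-\bar\beta\|\le Cs\Big[\delta\sqrt{d+\log(1/\delta)}+\sqrt{\delta D_0/n}\Big],\qquad\delta=\frac{\sqrt D}{n\mu}.
\]
All constants here are universal.
\end{corollary}

\subsection{Minimax optimality}
In this subsection $\mu\le1$, $\xi\le1/200$, $K\ge2$, and $m\le\min(d,T)$ is a positive integer. Let $\mathcal P(\sigma)$ be the set of laws that satisfy Assumptions \ref{ass:design} and \ref{ass:errors} with $\|\beta\|\le B$. Define the minimax error
\[
\mathfrak M=\inf\Big\{\alpha:\text{ some $\mu$-uGDP estimator has }\sup_{\mathcal P(\sigma)}\Prob(\|\hat\beta-\beta\|>\alpha)\le\xi\Big\}.
\]
Let $\Psi(t)$ denote the expression \eqref{eq:rateintro} with the exponent $-tn^2\mu^2/d$.

\begin{theorem}\label{thm:minimax}
Let $B,\sigma>0$ and $T,d\ge1$ be arbitrary.

\textbf{(a) Lower Bound.} For every $n$, we have $\mathfrak M\ge c\,\Psi(1)$.

\textbf{(b) Upper Bound.} If $\xi\ge e^{-6d}$ and $n\ge C(d/m)\log(2d/\xi)$, then $\mathfrak M\le C\,\Psi(c)$.
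\end{theorem}

The proof is in Appendices \ref{app:lower} and \ref{app:upper}. The condition on $n$ in (b) does not involve $\mu$. It is necessary up to its logarithmic factor, since for $n<d/m$ the class contains designs of rank less than $d$. When \eqref{eq:samplesize} holds, the rate is attained by $\hat\beta_\DP$ with $J=1$, or by the zero estimator. Outside that range we use a different first phase, which we do not know how to compute efficiently.

The logarithm in \eqref{eq:rateintro} is therefore a feature of the problem. It is caused by rare users with skewed errors, and it disappears once the effective panel length exceeds $\log(n\mu/d)$. The lower bounds for the other terms use only iid covariates and iid Gaussian errors.

The next result concerns the dependence on $\xi$ and $J$, and the sample size condition. It is proved in Appendix \ref{app:adapt}.

\begin{theorem}\label{thm:adapt}
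Let $\hat\beta$ be any $\mu$-uGDP estimator.

\textbf{(a) Confidence and Adaptation.} Let $2^{J-1}\sigma_0/\sqrt T\le B$. Suppose that $\|\hat\beta-\beta\|\le\varrho\,\sigma/\sqrt T$ with probability at least $1-\xi$, for every $\sigma\in[\sigma_0,2^{J-1}\sigma_0]$ and every law in $\mathcal P(\sigma)$. Then
\[
\varrho\ge c\Big[\min\Big\{1,\sqrt{\frac{\log(1/\xi)}{n}}\Big\}+\eta\sqrt{\log\frac1\eta}\,\Big],\qquad\eta=\min\Big\{\frac1e,\frac{\sqrt{\log(J/\xi)}}{2n\mu}\Big\}.
\]

\textbf{(b) Sample Size.} Let $0<\alpha\le B/6$. If $\|\hat\beta-\beta\|\le\alpha$ with probability at least $1-\xi$ for every law in $\mathcal P(\sigma)$, then $n^2\mu^2\ge d\log(B/(3\alpha))+\log(1/\xi)$.
\end{theorem}

For bounded $d$, part (a) matches \eqref{eq:mainbound} in all of $n,T,\mu,\sigma,\xi$ and $J$. It also shows that no private estimator is uniformly $\sqrt{nT}$-consistent if $\log(2J)\log n/(n\mu^2)\to\infty$, so the first term of \eqref{eq:growth} has the right order. Now let $m\asymp d$, and let $B$ exceed a large multiple of $2^J\sigma_0\sqrt{m/T}$. Then part (b), with $\alpha$ of order $\sigma_0\sqrt{m/T}$, shows that the second condition in \eqref{eq:samplesize} is necessary.

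\section{Differentially private HAC inference}\label{sec:inf}
Because $\hat\beta_\DP$ follows pooled least squares, the cluster-robust covariance estimator of \citet{liang1986} and \citet{arellano1987} is the natural one. It is heteroskedasticity and autocorrelation consistent (HAC). To privatize it we need a bound on its sensitivity, and the last center $\theta'$ and radius $r$ of Algorithm \ref{alg:root} supply one. With $\tilde g_i=\clip_r(g_i(\theta'))$, let
\[
\hat A=\frac1n\sum_{i=1}^nA_i+\frac{2\sqrt2\,Hd}{n\mu}\,\Xi,\qquad\hat\Omega=\frac1n\sum_{i=1}^n\tilde g_i\tilde g_i^\tr+\frac{2\sqrt2\,r^2}{n\mu}\,\Xi',\qquad\hat V_\DP=\frac1n\hat A^{-1}\hat\Omega\hat A^{-1}.
\]
Here $\Xi$ and $\Xi'$ are the symmetric parts of independent matrices with iid $N(0,1)$ entries. If $\hat A$ or $\hat\Omega$ is not positive definite, set $\hat V_\DP=I$. Adding noise to both factors of a sandwich follows \citet{avella2023}.

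\begin{theorem}\label{thm:inference}\

\textbf{(a) Privacy.} $(\hat\beta_\DP,\hat V_\DP)$ is $\sqrt2\mu$-uGDP.

\textbf{(b) Convergence.} Under all conditions of Theorem \ref{thm:main}(c), $\hat V_\DP^{-1/2}(\hat\beta_\DP-\beta)\overset d\to N(0,I_d)$.
\end{theorem}

The proof is in Appendix \ref{app:inf}. Wald tests and confidence sets are post-processing of this pair, so they cost no further privacy.

\section{Discussion}\label{sec:disc}
Three questions remain open. First, when $d$ grows and $\log(J/\xi)$ is much larger than $d$, our upper and lower bounds need not match. Second, when $m\ll d$, the efficient estimator needs $n\mu$ to be larger by a factor $\sqrt{d/m}$ than the estimator of Theorem \ref{thm:minimax}(b) does, and we do not know whether that is necessary in polynomial time. Third, the laws that force the logarithmic factors have errors that are dependent across the whole panel. Assumption \ref{ass:errors} allows this, and for $T=1$ they are ordinary iid heteroskedastic models. We do not claim that the same factors are necessary for long panels with mixing errors.

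We have made no attempt to optimize constants, and we report no numerical experiments.

\begin{thebibliography}{99}
\small
\bibitem[Agarwal et al.(2025)]{agarwal2025} Agarwal, S., Kamath, G., Majid, M., Mouzakis, A., Silver, R., and Ullman, J. (2025). Private mean estimation with person-level differential privacy. In \emph{SODA}.
\bibitem[Andrew et al.(2021)]{andrew2021} Andrew, G., Thakkar, O., McMahan, H. B., and Ramaswamy, S. (2021). Differentially private learning with adaptive clipping. In \emph{NeurIPS}.
\bibitem[Arellano(1987)]{arellano1987} Arellano, M. (1987). Computing robust standard errors for within-groups estimators. \emph{Oxford Bull. Econom. Statist.}, 49:431--434.
\bibitem[Avella-Medina et al.(2023)]{avella2023} Avella-Medina, M., Bradshaw, C., and Loh, P.-L. (2023). Differentially private inference via noisy optimization. \emph{Ann. Statist.}, 51:2067--2092.
\bibitem[Barber and Duchi(2014)]{barber2014} Barber, R. F. and Duchi, J. C. (2014). Privacy and statistical risk: Formalisms and minimax bounds. arXiv:1412.4451.
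\bibitem[Biswas et al.(2020)]{biswas2020} Biswas, S., Dong, Y., Kamath, G., and Ullman, J. (2020). CoinPress: Practical private mean and covariance estimation. In \emph{NeurIPS}.
\bibitem[Bombari et al.(2025)]{bombari2025} Bombari, S., Luo, J., Seroussi, I., and Mondelli, M. (2025). High-dimensional private linear regression with optimal rates. arXiv:2505.16329.
\bibitem[Brown et al.(2024)]{brown2024} Brown, G., Dvijotham, K., Evans, G., Liu, D., Smith, A., and Thakurta, A. (2024). Private gradient descent for linear regression: Tighter error bounds and instance-specific uncertainty estimation. arXiv:2402.13531.
\bibitem[Brown et al.(2023)]{brown2023} Brown, G., Hopkins, S. B., and Smith, A. (2023). Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. In \emph{COLT}.
\bibitem[Bun and Steinke(2016)]{bun2016} Bun, M. and Steinke, T. (2016). Concentrated differential privacy: Simplifications, extensions, and lower bounds. In \emph{TCC}.
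\bibitem[Cai et al.(2024)]{cai2024} Cai, T. T., Chakraborty, A., and Vuursteen, L. (2024). Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. Preprint.
\bibitem[Cai et al.(2021)]{cai2021} Cai, T. T., Wang, Y., and Zhang, L. (2021). The cost of privacy: Optimal rates of convergence for parameter estimation with differential privacy. \emph{Ann. Statist.}, 49:2825--2850.
\bibitem[Cai et al.(2023)]{cai2023} Cai, T. T., Wang, Y., and Zhang, L. (2023). Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152.
\bibitem[Dong et al.(2022)]{dong2022} Dong, J., Roth, A., and Su, W. J. (2022). Gaussian differential privacy. \emph{J. R. Stat. Soc. Ser. B}, 84:3--37.
\bibitem[Doukhan(1994)]{doukhan1994} Doukhan, P. (1994). \emph{Mixing: Properties and Examples}. Springer.
\bibitem[Dwork and Lei(2009)]{dwork2009} Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. In \emph{STOC}.
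\bibitem[Dwork et al.(2006)]{dwork2006} Dwork, C., McSherry, F., Nissim, K., and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. In \emph{TCC}.
\bibitem[Feige et al.(1994)]{feige1994} Feige, U., Raghavan, P., Peleg, D., and Upfal, E. (1994). Computing with noisy information. \emph{SIAM J. Comput.}, 23:1001--1018.
\bibitem[Gill and Levit(1995)]{gill1995} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.
\bibitem[Hopkins et al.(2023)]{hopkins2023} Hopkins, S. B., Kamath, G., Majid, M., and Narayanan, S. (2023). Robustness implies privacy in statistical estimation. In \emph{STOC}.
\bibitem[Hsu et al.(2012)]{hsu2012} Hsu, D., Kakade, S. M., and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17(52).
\bibitem[Hsu and Sabato(2016)]{hsu2016} Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.}, 17(18).
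\bibitem[Huang et al.(2021)]{huang2021} Huang, Z., Liang, Y., and Yi, K. (2021). Instance-optimal mean estimation under differential privacy. arXiv:2106.00463.
\bibitem[Kamath et al.(2022)]{kamath2022} Kamath, G., Mouzakis, A., and Singhal, V. (2022). New lower bounds for private estimation and a generalized fingerprinting lemma. In \emph{NeurIPS}.
\bibitem[Ledoux and Talagrand(1991)]{ledoux1991} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem[Levy et al.(2021)]{levy2021} Levy, D., Sun, Z., Amin, K., Kale, S., Kulesza, A., Mohri, M., and Suresh, A. T. (2021). Learning with user-level privacy. arXiv:2102.11845.
\bibitem[Liu et al.(2023)]{liu2023} Liu, X., Jain, P., Kong, W., Oh, S., and Suggala, A. S. (2023). Near optimal private and robust linear regression. arXiv:2301.13273.
\bibitem[Lowy(2026)]{lowy2026} Lowy, A. (2026). Optimal user-level private stochastic convex optimization and mean estimation with heavy tails. arXiv:2611.28460.
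\bibitem[Roth and Avella-Medina(2025)]{roth2025} Roth, V. and Avella-Medina, M. (2025). Differential privacy with dependent data. arXiv:2511.18583.
\bibitem[Sopa et al.(2026)]{sopa2026} Sopa, G., Avella Medina, M., and Rush, C. (2026). Differentially private inference for longitudinal linear regression. arXiv:2601.10626.
\bibitem[Steinke and Steinke(2025)]{steinke2025} Steinke, G. F. and Steinke, T. (2025). Privately estimating black-box statistics. arXiv:2510.00322.
\bibitem[Tropp(2015)]{tropp2015} Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 8:1--230.
\bibitem[Varshney et al.(2022)]{varshney2022} Varshney, P., Thakurta, A., and Jain, P. (2022). (Nearly) optimal private linear regression via adaptive clipping. arXiv:2207.04686.
\bibitem[Vershynin(2018)]{vershynin2018} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
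\end{thebibliography}

\appendix

\section{Auxiliary Results}
\subsection{Concentration and convex geometry}

\begin{lemma}[\citealt{hsu2012}]\label{lem:hkz}
If $Z$ has sub-Gaussian proxy $\Sigma$, then $\Prob(\|Z\|^2>2\trace\Sigma+3t\|\Sigma\|)\le e^{-t}$ for all $t>0$.
\end{lemma}

\begin{lemma}[{\citealt[Theorem 6.1.1]{tropp2015}}]\label{lem:bernstein}
Let $Z_i$ be independent, centered, symmetric $d\times d$ matrices with $\|Z_i\|\le L$ and $\|\sum_i\E Z_i^2\|\le v$. Then
\[
\E\Big\|\sum_iZ_i\Big\|\le\sqrt{2v\log(2d)}+\frac L3\log(2d),\qquad\Prob\Big(\Big\|\sum_iZ_i\Big\|\ge t\Big)\le2d\exp\Big(\frac{-t^2/2}{v+Lt/3}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:rare}
If $\|Z\|\le\sqrt{\log(1/\eta)}$ and $\Prob(Z\ne0)\le\eta$, then $Z-\E Z$ has sub-Gaussian proxy $CI$ for a universal $C$.
\end{lemma}
\begin{proof}
We have $\E e^{\|Z\|^2}\le2$. The claim follows from the standard equivalence of sub-Gaussian conditions and from centering \citep[Proposition 2.5.2 and Lemma 2.6.8]{vershynin2018}.
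\end{proof}

For a nonempty compact convex set $\mathcal K\subset\R^d$, let $h_{\mathcal K}(u)=\max_{x\in\mathcal K}u^\tr x$. The Hausdorff distance between two such sets is $\max_{\|u\|=1}|h_{\mathcal K}(u)-h_{\mathcal K'}(u)|$. The Steiner point of $\mathcal K$ is $\E[h_{\mathcal K}(Z)Z]$ with $Z\sim N(0,I_d)$, and its circumcenter is the center of the smallest enclosing ball. The next lemma is classical.

\begin{lemma}\label{lem:centers}
Let $\mathcal K$ and $\mathcal K'$ have diameter at most $w$ and Hausdorff distance at most $\epsilon\le w$. Both centers of $\mathcal K$ are within $w$ of every point of $\mathcal K$. The Steiner points of the two sets differ by at most $\sqrt d\,\epsilon$, and their circumcenters by at most $\sqrt{8w\epsilon}$.
\end{lemma}
\begin{proof}
Gaussian integration by parts shows that the Steiner point equals $\E\nabla h_{\mathcal K}(Z)\in\mathcal K$. For a unit vector $u$, we have $\E[(h_{\mathcal K}-h_{\mathcal K'})(Z)\,u^\tr Z]\le\epsilon\,\E[\|Z\|\,|u^\tr Z|]\le\epsilon\sqrt d$.

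Let $x,x'$ be the circumcenters and $r,r'\le w$ the circumradii. Then $r'\le r+\epsilon$, so $\mathcal K$ lies within $r+2\epsilon$ of $x'$. The function $y\mapsto\max_{z\in\mathcal K}\|y-z\|^2$ is $2$-strongly convex and minimized at $x$. Hence $r^2+\|x-x'\|^2\le(r+2\epsilon)^2\le r^2+8w\epsilon$.
\end{proof}

\subsection{Information inequalities}

\begin{lemma}\label{lem:testing}
Let $N\ge1$ and $\xi\le1/200$. Let $Q_0,\dots,Q_N$ be laws and $E_0,\dots,E_N$ disjoint events with $Q_j(E_j)\ge1-\xi$. Then $\max_{j\ge1}\KL(Q_j\|Q_0)>\frac12\log((N+1)/\xi)$.
\end{lemma}
\begin{proof}
Some $j\ge1$ has $Q_0(E_j)\le\xi/N$. By data processing, $\KL(Q_j\|Q_0)\ge(1-\xi)\log(N/\xi)-\log2$. This exceeds $\frac12\log(2N/\xi)$ because $\log(N/\xi)>5$.
\end{proof}

The next lemma is a private form of the van Trees inequality \citep{gill1995}. It is closely related to the arguments of \citet{cai2023,cai2024}. We apply it only to products of Gaussian and two-point laws that depend smoothly on $v$, so differentiation under the integral is permitted.

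\begin{lemma}\label{lem:vantrees}
Let $v$ range over the cube $[-\rho/\sqrt d,\rho/\sqrt d]^d$, and let $\omega$ be a random variable whose law does not depend on $v$. Given $\omega$, let the records $Z_1,\dots,Z_n$ be independent, with scores $S_i$ with respect to $v$ that satisfy $\E_v[S_iS_i^\tr\mid\omega]\preceq\lambda_i(\omega)^2I$ for all $v$. Let $\mu\le1$ and
\[
\mathcal I^2=\min\Big\{d\,\E\sum_i\lambda_i^2,\ 2\mu^2\,\E\Big(\sum_i\lambda_i\Big)^2\Big\}.
\]
If $\rho\le d/\mathcal I$, then every $\mu$-uGDP estimator satisfies $\sup_v\Prob_v(\|\hat v-v\|>\rho/6)\ge1/144$.
\end{lemma}
\begin{proof}
We may project $\hat v$ onto the cube, so that $\|\hat v-v\|\le2\rho$. First fix $v$, $\omega$ and $i$. Let $Q$ be the law of $\hat v$, let $Q_z$ be its law given $Z_i=z$, and let $L_z=dQ_z/dQ$. Proposition \ref{prop:gdp}(iii) and joint convexity give $\chi^2(Q_z\|Q)\le e^{\mu^2}-1\le2\mu^2$. Since $S_i$ is centered,
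\[
\E[S_i\mid\hat v=y]=\E\big[S_i\,(L_{Z_i}(y)-1)\big].
\]
By Cauchy--Schwarz in each direction, the squared norm of this vector is at most $\lambda_i^2\,\E(L_{Z_i}(y)-1)^2$. Integrating over $Q$ gives $\E\|\E[S_i\mid\hat v]\|^2\le2\mu^2\lambda_i^2$. Let $S=\sum_iS_i$. The triangle inequality in $L^2$, and separately the bound $\E_v[\|S\|^2\mid\omega]\le d\sum_i\lambda_i^2$, yield $\E_v\|\E_v[S\mid\hat v,\omega]\|^2\le\mathcal I^2$.

Now draw $v$ from the density $\varpi(v)\propto\prod_j\cos^2(\pi\sqrt d\,v_j/(2\rho))$. It vanishes on the boundary of the cube, and $\E\|\nabla\log\varpi\|^2=\pi^2d^2/\rho^2$. Integration by parts gives
\[
d=\E\big[(\hat v-v)^\tr(S+\nabla\log\varpi(v))\big]\le(\E\|\hat v-v\|^2)^{1/2}\,(\mathcal I+\pi d/\rho).
\]
Hence $\E\|\hat v-v\|^2\ge\rho^2/(1+\pi)^2\ge\rho^2/18$. The left side is at most $\rho^2/36+4\rho^2\,\Prob(\|\hat v-v\|>\rho/6)$, which proves the claim.
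\end{proof}

\section{Proofs of Section \ref{sec:root}}\label{app:root}
\subsection{The two subroutines}

\begin{lemma}\label{lem:locate}
Suppose that $P(\theta,\rho)$ and $U(\theta,\rho)$ have sensitivities at most $\gamma$ and $\gamma\rho$. Then Algorithm \ref{alg:locate} is $\nu$-uGDP.

Let $b\in(0,1/2]$, $F>0$ and $\rho_0\ge\max(\|\theta^*\|,F)$. Suppose that on the given dataset, for all $\theta$ and $\rho$ and with $E=\max(\|\theta-\theta^*\|,F)$:
\begin{enumerate}
\item[(W1)] $\|\theta+U(\theta,\rho)-\theta^*\|\le(1+b/100)E$;
\item[(W2)] if $P(\theta,\rho)\le3$, then $\|\theta+U(\theta,\rho)-\theta^*\|\le(1-b)E$;
\item[(W3)] if $\rho\ge E/8$, then $P(\theta,\rho)\le1$.
\end{enumerate}
If $N\ge(40/b)\log(\rho_0/F)$ and $\gamma^2(dN+\log(1/\xi))\le c_b\nu^2$, where $c_b>0$ depends only on $b$, then the output is within $3F$ of $\theta^*$ with probability at least $1-\xi/8$.
\end{lemma}
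\begin{proof}
The algorithm composes $2N$ Gaussian mechanisms with parameter $\nu/\sqrt{2N}$, which proves privacy.

Let $\epsilon_t=\tau(z_t^2+\|Z_t\|^2)^{1/2}$. By Lemma \ref{lem:hkz}, with probability at least $1-\xi/8$,
\[
\sum_t\epsilon_t^2\le C\tau^2(dN+\log(1/\xi))\le2Cc_bN.
\]
Call round $t$ good if $\epsilon_t\le b/100$, and bad otherwise. For small enough $c_b$, the display implies that at most $N/10$ rounds are bad and that $\sum_{t\text{ bad}}(\log8+\epsilon_t)\le bN/200$.

Let $E_t=\max(\|\theta_t-\theta^*\|,F)$ and $V_t=\max(E_t,\rho_t)$, so that $V_0=\rho_0$ and $V_t\ge F$. There are three kinds of round.
\begin{itemize}
\item In a bad round, (W1) gives $V_{t+1}\le8e^{\epsilon_t}V_t$.
\item In a good round that enlarges the radius, $P>1$. By (W3) we have $\rho_{t+1}<E_t$, and (W1) gives $V_{t+1}\le(1+b/50)V_t$.
\item In a good round that halves the radius, $P\le3$. Then (W2) gives $V_{t+1}\le\max(e^{-b/2}V_t,F)\le V_t$.
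\end{itemize}
The increases of $\log V_t$ therefore sum to at most $bN/200+bN/50=bN/40$. Its decreases sum to at most $\log(\rho_0/F)+bN/40\le bN/20$. Hence at most $N/10$ rounds of the third kind end with $V_{t+1}>F$.

Suppose that the radius is enlarged in $N'$ rounds. Then $2^{4N'-N}=\rho_N/\rho_0\le V_N/V_0\le e^{bN/40}$, so $N'\le0.26N$. It follows that at least $(1-0.26-0.1-0.1)N>N/2$ rounds end with $V_{t+1}=F$, and so with $\|\theta_{t+1}-\theta^*\|\le F$. The ball selected in the last line thus has radius at most $2F$ and contains one of these iterates.
\end{proof}

\begin{lemma}\label{lem:search}
Let $f_1\ge\dots\ge f_J$ be statistics of sensitivity at most $1/n$, and let $p,\nu>0$. There is a $\nu$-uGDP procedure that evaluates $O(\log(2J))$ of them and returns an index $\hat\jmath$ with the following property. If $f_j\le2p$, $\xi'\le1/2$ and $pn\nu\ge C\sqrt{\log(J/\xi')}$, then with probability at least $1-\xi'$ we have $\hat\jmath\le j$ and $f_{\hat\jmath}\le8p$.
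\end{lemma}
\begin{proof}
Arrange integer intervals $(l,u]$ in a balanced binary tree with root $(0,J]$ and leaves $(u-1,u]$. Start at the root and run $N=2\lceil\log_2(2J)\rceil$ rounds. The depth of the tree is at most $N/2$. The procedure looks for $j^*=\min\{k:f_k\le5p\}$.

In each round, consider the two endpoints of the current node and its splitting point, if it has one. For each such index $k$ in $[J-1]$, release $f_k$ plus Gaussian noise of standard deviation $\sqrt{3N}/(n\nu)$. If a released value lies in $[3p,7p]$, cast one vote for such an index and stay at the node. Otherwise read a value above $7p$ as $k<j^*$ and a value below $3p$ as $k\ge j^*$, and take $0<j^*\le J$ as known. If the readings at the endpoints exclude $j^*$ from the node, move to its parent. If they do not, move to the indicated child, or vote for $u$ if the node is a leaf. Return a median of the votes, or $J$ if there are none. There are at most $3N$ releases, so the procedure is $\nu$-uGDP.

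Call an index $k$ valid if $k\le j$ and $f_k\le8p$. The valid indices form an interval that contains $j^*$. Call a round good if all its noise terms are smaller than $p$ in absolute value. In a good round, a released value in $[3p,7p]$ comes from an index with $2p<f_k<8p$, which is valid, and all other readings are correct. So a good round either casts a valid vote or moves one edge closer to the leaf of $j^*$. A bad round casts at most one vote and moves at most one edge.

If $N_b$ rounds are bad, there are therefore at least $N/2-2N_b$ valid votes and at most $N_b$ invalid ones. By Lemma \ref{lem:hkz}, with probability at least $1-\xi'$,
\[
N_b\,p^2\le\frac{3N}{n^2\nu^2}\big(6N+3\log(1/\xi')\big).
\]
The assumption on $pn\nu$ then gives $N_b<N/6$. A strict majority of the votes is valid, and so is their median.
\end{proof}

\subsection{Clipped gradient steps}

\begin{lemma}\label{lem:step}
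Let the input be regular at scale $s$ with root $\theta^*$. Let $p\in(0,1]$ and $u=\theta-\theta^*$.
\begin{enumerate}[(i)]
\item If $r\ge s\sqrt\Lambda(\sqrt m+\psi(p))+\sqrt{\Lambda/p}\,\|u\|$, then $f(\theta,r)\le2p$.
\item If $f(\theta,r)\le p$, then
\[
\|\theta+\bar g(\theta,r)-\theta^*\|\le(1-a\mathbf 1\{p\le a\})\|u\|+s\min(\sqrt p,\sqrt\Lambda\,p)\psi(p).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_i(\theta)=g_i(\theta^*)-A_iu$. By (R1), $\frac1n\sum_i\|A_iu\|^2\le\Lambda\|u\|^2$, so
\begin{equation}\label{eq:markov}
\#\{i:\|A_iu\|>\sqrt{\Lambda/p}\,\|u\|\}\le pn.
\end{equation}
Together with (R3) this proves (i).

For (ii), write $\clip_r(g_i(\theta))=w_ig_i(\theta)$, where $w_i\in[0,1]$ and $w_i=1$ for all but $pn$ users. Since $\sum_ig_i(\theta^*)=0$,
\[
\theta+\bar g(\theta,r)-\theta^*=\Big(I-\frac1n\sum_iw_iA_i\Big)u-\frac1n\sum_i(1-w_i)g_i(\theta^*).
\]
Condition (R1) bounds the first term. The second is a convex combination of sums over subsets of the clipped users, so (R2) bounds it.
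\end{proof}

\begin{lemma}\label{lem:refine}
The loop of Algorithm \ref{alg:root} is $\mu/2$-uGDP. Let the input be regular at scale $s=2^{j-1}s_0$ with $j\in[J]$, let $\delta\le c$, and start the loop within $3sF_1$ of $\theta^*$. Then, with probability at least $1-\xi/4$, the output satisfies
\begin{equation}\label{eq:laststep}
\max(\|\hat\theta_\DP-\theta^*\|,\|\theta'-\theta^*\|)\le Cs\delta q,\qquad r\le Cs\sqrt\Lambda\,q,\qquad f(\theta',r)\le C\delta.
\end{equation}
Moreover, $s\delta q$ is at most the right side of \eqref{eq:rootbound}.
\end{lemma}
\begin{proof}
Step $k$ uses two mechanisms with parameter $\mu/(4k)$, and $\sum_k2/(4k)^2<1/4$. This proves privacy.

Put $h=\delta/\sqrt\Lambda=\sqrt D/(n\mu)$. Since $p_0=\max(h,\delta^2)$, we have $p_0\le\delta$ and $\min(\sqrt{p_0},\sqrt\Lambda\,p_0)\le\delta$. Allow each mechanism of step $k$ the failure probability $\xi/(16k^2)$; these sum to less than $\xi/4$. By Lemma \ref{lem:hkz}, the noise added to $\theta$ in step $k$ then has norm at most $C_0k^2hr$, with $C_0$ universal. We also have $p_kn\mu/(4k)\ge C_1k^3\sqrt D/4$. Fix $C_1\ge\max\{1,(2C_0/a)^2\}$ so large that Lemma \ref{lem:search} applies at every step, and let $C_2=8C_1+C_0$. For $\delta\le c$ we have $8p_k\le8C_1M^4\delta\le a$ for all $k\le M$.

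We show by downward induction that $\|\theta-\theta^*\|\le sv_k$ at the start of step $k$. This holds for $k=M$. If it holds for $k$, then Lemma \ref{lem:step}(i) gives $f(\theta,s\kappa_k)\le2p_k$. The search therefore returns $r\le s\kappa_k$ with $f(\theta,r)\le8p_k$. By Lemma \ref{lem:step}(ii), the error before noise is added is at most $(1-a)sv_k+8C_1k^4s\delta q$. Since $\sqrt{p_k}\ge\sqrt{C_1}\,k^2\delta$, the noise has norm at most
\[
C_0k^2\delta s\,(q+v_k/\sqrt{p_k})\le C_0k^2s\delta q+\frac a2sv_k.
\]
The sum of the two bounds is at most $sv_{k-1}$, which completes the induction.

As $(1-a/2)^M\le\delta$ and $v_M\le Cq$, we obtain
\[
v_0=(1-a/2)^Mv_M+C_2\delta q\sum_{k=1}^Mk^4(1-a/2)^{k-1}\le C\delta q.
\]
Also $v_1\le2v_0$, and hence $\kappa_1\le C\sqrt\Lambda\,q$. This proves \eqref{eq:laststep}. The last claim follows from $\log(e/p_0)\le1+2\log(1/\delta)$ and $\delta^2/p_0=\min(1,\sqrt\Lambda\,\delta)$.
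\end{proof}

\subsection{Proof of Theorem \ref{thm:root}}
\begin{proof}
Privacy follows from Lemmas \ref{lem:locate} and \ref{lem:refine} by composition. The number of evaluations is read off the algorithm.

Regularity is preserved when $s$ increases, so we may round $s$ up to the form $2^{j-1}s_0$. We apply Lemma \ref{lem:locate} with $b=a/2$ and $F=sF_1$. The last term in Lemma \ref{lem:step}(ii) is always at most $s\psi(1)\le aF/200$. Taking $p=1$ there gives (W1), and taking $p=a$ gives (W2). If $\rho\ge E/8$, then $\lambda\rho\ge2\sqrt{6\Lambda/a}\,E$, so Lemma \ref{lem:step}(i) with $p=a/6$ gives (W3).

Next, $\rho_0\ge\max(\|\theta^*\|,F)$ and $\rho_0/F\le B/(s_0\sqrt m)+2^J\le e^{2R}$, so $N$ is large enough. Since $\gamma\le C\sqrt\Lambda/n$, the sample size condition gives the remaining hypothesis of the lemma. Thus the first phase ends within $3sF_1$ of $\theta^*$ with probability at least $1-\xi/8$. Because $D\le2dR+\log(1/\xi)$, the sample size condition also gives $\delta\le c$. Lemma \ref{lem:refine} finishes the proof.
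\end{proof}

\section{Proofs of Section \ref{sec:reg}}
\subsection{Regularity of the regression data}

\begin{lemma}\label{lem:design}
Let Assumption \ref{ass:design} hold, and let $n\ge C\Lambda\log(2d/\xi)$. The matrices in \eqref{eq:pairs} satisfy $\trace A_i\le\Lambda m$, and they satisfy (R1) with probability at least $1-\xi/4$. The constant $C$ does not depend on $H$.
\end{lemma}
\begin{proof}
The bounds $0\preceq A_i\preceq\Lambda I$ and $\trace A_i\le\Lambda m$ hold by construction. Since $\E A_i\preceq I/2$ and $\E A_i^2\preceq\Lambda I$, Lemma \ref{lem:bernstein} gives $\frac1n\sum_iA_i\preceq I$ with probability at least $1-\xi/8$.

For the lower bound, note that
\[
(I-W_i)G_i\preceq\frac{\trace G_i}{Hd}\,G_i+\frac{m}{Hd}\,G_i^2.
\]
Minkowski's inequality gives $\E(\trace G_i)^2\le K^2d^2$. So the right side has expectation at most $(2K^2/H)I\preceq I/(2K)$. It follows that $\frac1n\sum_i\E A_i\succeq\kappa I$, where $\kappa=1/(4K^2)$.

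Let $\phi(x)=\min(x,1/\kappa)$, so that $\phi(x)\ge x-\kappa x^2/4$. For a unit vector $u$ we have $\E(u^\tr A_iu)^2\le1/4$, and hence $\frac1n\sum_i\E\phi(u^\tr A_iu)\ge15\kappa/16$. Define
\[
Z=\sup_{\|u\|=1}\frac1n\sum_i\big[\E\phi(u^\tr A_iu)-\phi(u^\tr A_iu)\big].
\]
Let $\epsilon_i$ be independent uniform signs. Symmetrization, the contraction inequality for the $1$-Lipschitz function $\phi$ \citep[Theorem 4.12]{ledoux1991} and Lemma \ref{lem:bernstein} give
\[
\E Z\le\frac4n\,\E\Big\|\sum_i\epsilon_iA_i\Big\|\le C\sqrt{\frac{\Lambda\log(2d)}{n}}.
\]
Changing one user changes $Z$ by at most $1/(\kappa n)$. By the bounded differences inequality, $Z\le\kappa/4$ with probability at least $1-\xi/8$. On this event, if $|S|\ge(1-a)n$ and $\|u\|=1$, then
\[
\frac1n\sum_{i\in S}u^\tr A_iu\ge\frac1n\sum_{i=1}^n\phi(u^\tr A_iu)-\frac a\kappa\ge\frac\kappa2-\frac a\kappa\ge a,
\]
because $a=\kappa^2/4$.
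\end{proof}

\begin{lemma}\label{lem:errors}
Let $A_i$ be fixed matrices that satisfy (R1) and $\trace A_i\le\Lambda m$. Let $\zeta_i=b_i-A_i\beta$ be independent with sub-Gaussian proxies $s_1^2A_i$. There is $C_3\ge1$, depending only on $a$, such that with probability at least $1-\xi/4$ the array is regular at scale $s=C_3s_1$ and $\|\theta^*-\beta\|\le s\sqrt{D_0/n}$.
\end{lemma}
\begin{proof}
Let $L=\log(12/\xi)$. If $|S|=k$, then $\sum_{i\in S}\zeta_i$ has proxy $s_1^2\min(n,\Lambda k)I$. Apply Lemma \ref{lem:hkz} with $t=2k\log(en/k)+L$, and take a union bound over $k$ and over the at most $(en/k)^k$ sets of size $k$. With probability at least $1-\xi/12$,
\begin{equation}\label{eq:subsets}
\Big\|\frac1n\sum_{i\in S}\zeta_i\Big\|\le Cs_1\sqrt{\min(1,\Lambda p)}\,\sqrt p\,\psi(p)
\end{equation}
for all nonempty $S$ and $p=|S|/n$. By monotonicity it holds for all $p\ge|S|/n$.

Let $t_k=2\log(en/k)+L/k$. By Lemma \ref{lem:hkz} and independence, the probability that at least $k$ users have $\|\zeta_i\|^2>s_1^2\Lambda(2m+3t_k)$ is at most $(en/k)^ke^{-kt_k}\le e^{-k}\xi/12$. Sum over $k$, and then choose $k=\lceil pn/2\rceil$. With probability at least $1-\xi/12$, for all $p\in(0,1]$,
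\begin{equation}\label{eq:quantiles}
\#\{i:\|\zeta_i\|>Cs_1\sqrt\Lambda(\sqrt m+\psi(p))\}\le pn/2.
\end{equation}

Finally, let $u=\theta^*-\beta=(\sum_iA_i)^{-1}\sum_i\zeta_i$. By (R1) and Lemma \ref{lem:hkz}, with probability at least $1-\xi/12$ we have $\|u\|\le Cs_1\sqrt{D_0/n}$, which is at most $Cs_1\sqrt p\,\psi(p)$ for every $p$. Now $g_i(\theta^*)=\zeta_i-A_iu$. Condition (R2) follows from \eqref{eq:subsets} and the bound $\|\frac1n\sum_{i\in S}A_i\|\le\min(1,\Lambda p)$. Condition (R3) follows from \eqref{eq:quantiles} and from \eqref{eq:markov} with $p/2$ in place of $p$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:local}}\label{app:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $(A_i,b_i)$ depends only on the record of user $i$, so (a) follows from Theorem \ref{thm:root}.

Given the design, the vectors $b_i-A_i\beta=W_iX_i^\tr\varepsilon_i/(2KT)$ are independent, with proxies $\sigma^2A_i/(2KT)\preceq(\sigma^2/T)A_i$. By Lemmas \ref{lem:design} and \ref{lem:errors}, with probability at least $1-\xi/2$,
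\begin{equation}\label{eq:goodevent}
\text{the array is regular at scale }s=C_3\sigma/\sqrt T\quad\text{and}\quad\|\theta^*-\beta\|\le s\sqrt{D_0/n}.
\end{equation}
In particular $\|\theta^*\|\le B+s\psi(1)$, so Theorem \ref{thm:root} applies. Part (b) follows from \eqref{eq:rootbound}, because $\delta\sqrt m=\sqrt{HdD}/(n\mu)$ and $\log(1/\delta)\le\log_+(n\mu/\sqrt{dD})+m$.

For (c), we have $\Lambda=Hd$ and $D\le CH\log(2J)$. The choice of $H$ ensures that the sample size conditions of Lemma \ref{lem:design} and Theorem \ref{thm:root} hold for large $n$, and that $n\delta^2\log n\to0$. Since $x^2\log(e/x)$ is increasing on $(0,1]$, this implies $n\delta^2\log(e/\delta)\to0$. Also $\sqrt\Lambda\,\delta D_0\to0$, because $H\le\log n$. As $\xi\to0$, the bound \eqref{eq:rootbound} gives
\begin{equation}\label{eq:negligible}
\hat\beta_\DP-\theta^*=o_p(\sigma/\sqrt{nT}).
\end{equation}

For $m=1$ we have $W_i=w_iI$, where $w_i=\mathbf 1\{\trace G_i\le Hd\}$. From $\E(\trace G_i)^2\le C$ we get $\E[(1-w_i)\trace G_i]\le C/H$. Let $S_i=X_i^\tr\varepsilon_i/(\sigma\sqrt T)$. Given $X_i$, it has proxy $G_i$. Thus $\E[S_i\mid X_i]=0$ and $\E[\|S_i\|^2\mid X_i]\le\trace G_i$, and $\E\|S_i\|^4\le C$ by Lemma \ref{lem:hkz}. By independence,
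\[
\E\Big\|\frac1{\sqrt n}\sum_i(1-w_i)S_i\Big\|^2\le\frac CH,\qquad\E\Big\|\frac1n\sum_i(1-w_i)G_i\Big\|\le\frac CH,\qquad\E\Big\|\frac1n\sum_iG_i-\Gamma\Big\|^2\le\frac Cn.
\]
Since $\Gamma\succeq I/K$ and $n^{-1/2}\sum_iS_i=O_p(1)$, it follows that
\[
\frac{\sqrt{nT}}\sigma(\theta^*-\beta)=\Big(\frac1n\sum_iw_iG_i\Big)^{-1}\frac1{\sqrt n}\sum_iw_iS_i=\Gamma^{-1}\frac1{\sqrt n}\sum_iS_i+o_p(1).
\]
The same expansion holds for $\hat\beta_\OLS$, with all $w_i$ replaced by $1$. With \eqref{eq:negligible} this proves the equivalence. The vector $n^{-1/2}\sum_iS_i$ has covariance $\Omega$, and the $S_i$ have bounded fourth moments. Lyapunov's central limit theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Condition (R1) is immediate, $\trace A_i=\Lambda m$, and the root is $\bar\beta$. The vector $b_i-\beta$ has proxy $\sigma^2G_i^{-1}/T\preceq\sigma^2I/(\lambda_0T)$. Apply Lemma \ref{lem:errors} and Theorem \ref{thm:root}.
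\end{proof}

\subsection{Proof of Theorem \ref{thm:adapt}}\label{app:adapt}
The lower bounds use two designs, both iid across users. In the \emph{iid design}, the $T$ rows of $X_i$ are independent and uniform on $\{\pm1\}^d$. In the \emph{block design}, $m$ such rows are each repeated $T'=\lfloor T/m\rfloor$ times, and any remaining rows are zero. The average $G$ of $k$ independent matrices $xx^\tr$, with $x$ uniform on $\{\pm1\}^d$, satisfies
\[
\E G=I,\qquad\E(u^\tr Gu)^2\le3\|u\|^4,\qquad\E G^2=\frac{d+k-1}{k}I.
\]
Since $1/2\le mT'/T\le1$, both designs satisfy Assumption \ref{ass:design} with $K=2$. We call the iid design with iid $N(0,\sigma^2)$ errors the \emph{Gaussian model}.

The proof below combines the packing argument of \citet{bun2016} with the rare contamination argument of \citet{barber2014}.

\begin{proof}
We begin with (b). By comparing volumes, the ball of radius $B$ contains $N+1\ge(B/(3\alpha))^d\ge2$ points at mutual distance at least $3\alpha$. Let $Q_j$ be the law of $\hat\beta$ in the Gaussian model at the $j$th point. Proposition \ref{prop:gdp}(iii) and convexity give $\KL(Q_j\|Q_0)\le n^2\mu^2/2$. Lemma \ref{lem:testing} proves (b).

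For the first term in (a), take the Gaussian model with $\beta=0$ and with $\beta=te_1$, where $e_1$ is the first basis vector and $t=(\sigma/\sqrt T)\min\{1,\sqrt{\log(1/\xi)/n}\}$. The divergence between the two laws of the data is $nTt^2/(2\sigma^2)\le\frac12\log(1/\xi)$. By Lemma \ref{lem:testing}, $\varrho\sigma/\sqrt T\ge t/2$.

For the second term, use the iid design. Let $\omega_i$ be Bernoulli variables with mean $\eta$ and let $Z_i\sim N(0,I_T)$, all independent. Put $t_0=0$ and $t_j=c\,2^{j-1}\sigma_0\sqrt{\log(1/\eta)/T}$ for $j\in[J]$. Under the $j$th law,
\[
Y_i=\omega_it_jX_ie_1+\sigma_0Z_i/2,\qquad\text{so that}\qquad\beta=\beta_j:=\eta t_je_1.
\]
We have $\|X_ie_1\|=\sqrt T$ and $\|\beta_j\|\le B$. By Lemma \ref{lem:rare}, for small $c$ the $j$th law lies in $\mathcal P(2^{j-1}\sigma_0)$ when $j\ge1$. The law with $j=0$ lies in $\mathcal P(\sigma_0)$.

The datasets under laws $j$ and $0$ differ only for users with $\omega_i=1$. Let $Q_j$ be the law of $\hat\beta$, and let $x=\frac12\sqrt{\log(J/\xi)}\ge1$. Since $\eta n\mu\le x$ and $\mu\le1$,
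\[
\KL(Q_j\|Q_0)\le\frac{\mu^2}2\,\E\Big(\sum_i\omega_i\Big)^2\le\frac{x^2+x}2\le\frac14\log\frac J\xi.
\]
Suppose that $\varrho<c\,\eta\sqrt{\log(1/\eta)}/3$. Then the guaranteed error is less than $\|\beta_j\|/3$ under law $j\ge1$, and less than $\|\beta_1\|/3$ under law $0$. Since $\beta_{j+1}=2\beta_j$ for $j\ge1$, the corresponding $J+1$ balls are disjoint. This contradicts Lemma \ref{lem:testing}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}(a)}\label{app:lower}
\begin{proof}
Write $s_1=\sigma/\sqrt T$ and $h=d/(n\mu)$. It suffices to bound $\mathfrak M$ below by each term of the rate, capped at $B$. Theorem \ref{thm:adapt}(b) gives $\mathfrak M\ge(B/6)e^{-n^2\mu^2/d}$. In the Gaussian model with $v=\beta$, each score has covariance $I/s_1^2$. Since $1/144>\xi$, Lemma \ref{lem:vantrees} gives
\[
\mathfrak M\ge c\min\big\{B,\ s_1\max(\sqrt{d/n},h)\big\}.
\]
It remains to show that, when $h\le1/e$,
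\begin{equation}\label{eq:loglower}
\mathfrak M\ge c\min\big\{B,\ s_1h\sqrt{\log(1/h)/m}\big\}.
\end{equation}
We hide most of the signal in a small fraction of the users, as \citet{kamath2022} and \citet{lowy2026} do for heavy-tailed means. Here the construction must also keep the conditional mean exactly linear and the errors sub-Gaussian for every value of the design.

\emph{The model.} Let $\eta=\sqrt h$, $\kappa=\sqrt{\log(1/\eta)/m}$ and $\phi(t)=\frac12\sin2t$, and let $\|v\|\le\sqrt h$. The users are iid, so we drop the index $i$. Use the block design with rows $x_1,\dots,x_m$, and put $t_j=x_j^\tr v$. Let $\omega$ be an independent Bernoulli variable with mean $\eta$. Given the design and $\omega$, draw independently
\[
\epsilon_j\in\{\pm1\}\text{ with mean }\phi(t_j),\qquad z_j\sim N\big(\eta\kappa(t_j-\phi(t_j)),1\big),\qquad j\in[m].
\]
All responses in block $j$ equal $c_1\sigma(z_j+\kappa\omega\epsilon_j)/\sqrt{T'}$, and the responses in the zero rows are zero.

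We have $\E[z_j+\kappa\omega\epsilon_j\mid X]=\eta\kappa t_j$. So the linear model holds with
\[
\beta=Lv,\qquad L=c_1\sigma\eta\kappa/\sqrt{T'}\ge c_1s_1\eta\sqrt{\log(1/\eta)}.
\]
The error vector is $c_1\sigma$ times an isometric image of the conditionally centered version of $z+\kappa\omega\epsilon\in\R^m$. The vector $\kappa\omega\epsilon$ has norm at most $\sqrt{\log(1/\eta)}$ and is nonzero with probability $\eta$. By Lemma \ref{lem:rare}, Assumption \ref{ass:errors} holds for a small universal $c_1$.

\emph{The information.} A user's data are a function of the record $(x_j,z_j,\omega\epsilon_j)_{j\le m}$, so a $\mu$-uGDP estimator is also private as a function of these records. Given $\omega$, the score of a record is
\[
\sum_{j=1}^m\Big[\eta\kappa(1-\phi'(t_j))\big(z_j-\E[z_j\mid X]\big)+\omega\,\frac{\epsilon_j\phi'(t_j)}{1+\epsilon_j\phi(t_j)}\Big]x_j.
\]
Given the design, the $2m$ terms are independent and centered. We have $|1-\phi'(t)|\le2t^2$ and $\phi'^2/(1-\phi^2)\le4/3$. Khintchine's inequality gives $\E[t_j^4(u^\tr x_j)^2]\le C\|v\|^4$ for unit $u$. Finally, $\kappa\|v\|^2\le h\sqrt{\log(1/h)}\le1$. So we may take $\lambda_i=C\sqrt m\,(\eta+\omega_i)$ in Lemma \ref{lem:vantrees}. As $\eta n\ge hn=d/\mu\ge1$, this gives $\mathcal I\le C\mu\sqrt m\,\eta n$, that is, $d/\mathcal I\ge c_2\sqrt{h/m}$ for a universal $c_2\in(0,1]$.

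Take $\rho=\min(B/L,c_2\sqrt{h/m})$. Every $v$ in the cube of Lemma \ref{lem:vantrees} then satisfies $\|v\|\le\sqrt h$ and $\|\beta\|\le B$. The lemma yields $\mathfrak M\ge L\rho/6$, which implies \eqref{eq:loglower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}(b)}\label{app:upper}
We run Algorithm \ref{alg:locate} with statistics whose sensitivity is free of the factor $\sqrt\Lambda$. They are built from the distance to a well-behaved dataset, as in \citet{dwork2009} and \citet{hopkins2023}. Averaging over nested thresholds to gain stability appears in \citet{brown2023}; here the objects averaged are convex sets.

\begin{proof}
\emph{Reduction.} The zero estimator gives $\mathfrak M\le B$. Let $R'=c_0n^2\mu^2/d$, for a small constant $c_0$ chosen below. If $R'<1$, then $B\le e\Psi(c_0)$ and we are done. Let $R'\ge1$. The bracket in \eqref{eq:rateintro} is then at most $C\sqrt d$. So raising $\sigma/\sqrt T$ to $Be^{-R'}/\sqrt d$, if it is smaller, adds at most $CBe^{-R'}$ to the rate, and it only enlarges $\mathcal P(\sigma)$. We may therefore assume that $B\le e^{R'}\sigma\sqrt{d/T}$. It suffices to attain the term of \eqref{eq:rateintro} that contains $\sigma$.

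Use the pairs \eqref{eq:pairs} with $H=4K^3$, $J=1$ and $s_0=s=C_3\sigma/\sqrt T$. Then $D=D_0\le7d$, and \eqref{eq:goodevent} holds with probability at least $1-\xi/2$.

\emph{A stable center.} Let $\mathcal G$ be the set of all arrays that are regular at scale $s$. It is semialgebraic, so the statistics defined below are measurable. Suppose that two arrays in $\mathcal G$, with roots $\theta_1$ and $\theta_2$, agree on a set $S$ with $|S|\ge(1-a)n$. Then $\sum_{i\in S}A_i(\theta_1-\theta_2)=\sum_{i\in S}(g_i(\theta_2)-g_i(\theta_1))$. By (R1), and (R2) with $p=1$,
\begin{equation}\label{eq:diameter}
\|\theta_1-\theta_2\|\le w:=2s\psi(1)/a\le Cs\sqrt{1+d/n}.
\end{equation}

Let $k=\lfloor an/6\rfloor\ge1$, and let $d_H$ be the Hamming distance between arrays. For an array $Z$ with $d_H(Z,\mathcal G)\le k$, let $\mathcal C_j(Z)$ be the closed convex hull of the roots of all $Z'\in\mathcal G$ with $d_H(Z,Z')\le j$. For $k\le j\le2k+1$ these sets are nonempty and increasing. By \eqref{eq:diameter} their diameters are at most $w$. Define the Minkowski average
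\[
\mathcal K(Z)=\frac1k\sum_{j=k+1}^{2k}\mathcal C_j(Z).
\]
It has diameter at most $w$, and it contains the root of $Z$ if $Z\in\mathcal G$.

Let $Z$ and $Z'$ be neighbors, both within $k$ of $\mathcal G$. Then $\mathcal C_j(Z')\subseteq\mathcal C_{j+1}(Z)$. For a unit vector $u$ the resulting sum telescopes:
\[
h_{\mathcal K(Z')}(u)-h_{\mathcal K(Z)}(u)\le\frac1k\big[h_{\mathcal C_{2k+1}(Z)}(u)-h_{\mathcal C_{k+1}(Z)}(u)\big]\le\frac wk.
\]
By symmetry, the Hausdorff distance is at most $w/k$. Let $x(Z)$ be the Steiner point of $\mathcal K(Z)$ if $d\le k$, and its circumcenter if $d>k$. In the first case $w\le Cs$, and in the second $w\le Cs\sqrt{d/n}$. In both cases Lemma \ref{lem:centers} gives
\[
\|x(Z)-x(Z')\|\le\Delta:=Cs\sqrt d/n,\qquad\text{and}\qquad\|x(Z)-\theta^*\|\le w\ \text{ if }Z\in\mathcal G.
\]

\emph{Localization.} Let $F=C's\sqrt d$, with $C'\ge1$ so large that $F\ge\max(2w,k\Delta)$. Let $\chi(Z)=\max\{1-d_H(Z,\mathcal G)/k,0\}$ and $\varphi(t)=\min\{1,\max(16-t,0)\}$. For $\rho\ge F/8$ and $\chi(Z)>0$, define
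\[
U(\theta,\rho)=\chi(Z)\clip_{16\rho}(x(Z)-\theta),\qquad P(\theta,\rho)=4-4\chi(Z)\,\varphi(\|x(Z)-\theta\|/\rho).
\]
In all other cases put $U=0$ and $P=4$. If $\chi$ is positive at one of two neighbors, then $x$ is defined at both. So on all arrays the sensitivities of $U$ and $P$ are at most $16\rho/k+\Delta\le24\rho/k$ and $4/k+4\Delta/\rho\le36/k$ when $\rho\ge F/8$, and they are zero otherwise. Take $\gamma=36/k$.

Let $Z\in\mathcal G$, so that $\chi(Z)=1$. We check (W1)--(W3) with $b=1/2$. The point $\theta+U$ lies on the segment from $\theta$ to $x(Z)$, which gives (W1). If $P\le3$, then $\theta+U=x(Z)$, which is within $w\le E/2$ of $\theta^*$. If $\rho\ge E/8$, then $\|x(Z)-\theta\|\le E+w\le12\rho$, so $P=0$.

Run Algorithm \ref{alg:locate} with $\rho_0=B+F\le e^{2R'}F$, $N=\lceil160R'\rceil$ and $\nu=\mu/2$. On the event \eqref{eq:goodevent} we have $\|\theta^*\|\le\rho_0$. Also $\gamma^2(dN+\log(1/\xi))\le Cc_0\mu^2$, so Lemma \ref{lem:locate} applies once $c_0$ is small. It gives a point $\theta$ within $3F$ of $\theta^*$, and hence $\theta+U(\theta,F)=x(Z)$. Release $\theta+U(\theta,F)$ by the Gaussian mechanism with parameter $\mu/2$, and call the result $\tilde\theta$. With conditional probability at least $1-\xi/4$,
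\[
\|\tilde\theta-\theta^*\|\le w+\frac{CF\sqrt d}{n\mu}\le w+\frac{C_4\,sd}{n\mu}.
\]

\emph{Conclusion.} Let $C_5\ge C_4$ be a large constant. If $n\mu\le C_5d/\sqrt m$, return $\tilde\theta$. In this case $d/(n\mu)\ge1/C_5$, so \eqref{eq:diameter} and \eqref{eq:goodevent} give $\|\tilde\theta-\beta\|\le Cs(\sqrt{d/n}+d/(n\mu))$.

If $n\mu>C_5d/\sqrt m$, then $\delta\le c$ and $\|\tilde\theta-\theta^*\|\le w+s\sqrt m\le3sF_1$. Run the loop of Algorithm \ref{alg:root} from $\tilde\theta$. By Lemma \ref{lem:refine} and \eqref{eq:goodevent}, its output satisfies \eqref{eq:mainbound} with $d\le D\le7d$, which is the required bound. In either case the total failure probability is at most $\xi$. We have composed at most three $\mu/2$-uGDP mechanisms, so the estimator is $\mu$-uGDP.
\end{proof}

\section{Proofs of Section \ref{sec:inf}}\label{app:inf}
\begin{proof}[Proof of Theorem \ref{thm:inference}]
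The Frobenius norms of $A_i$ and $\tilde g_i\tilde g_i^\tr$ are at most $Hd$ and $r^2$. Given $(\theta',r)$, each of $\hat A$ and $\hat\Omega$ is therefore a symmetrized Gaussian mechanism with parameter $\mu/\sqrt2$. Composition proves (a).

For (b), keep the notation of the proof of Theorem \ref{thm:main}(c), and let $s_1=\sigma/\sqrt T$. Recall that $\Lambda=Hd\le d\log n$ and $\delta=o(n^{-1/2})$. Since $\Lambda/(n\mu)\le\sqrt\Lambda\,\delta\to0$, we have $2K\hat A=\Gamma+o_p(1)$.

The bounds \eqref{eq:laststep} hold with probability tending to one. Using $p_0\ge\delta^2$ and $p_0\ge1/(n\mu)$, they give
\[
\frac{r^2}{s_1^2n\mu}\le\frac{C\Lambda q^2}{n\mu}\le C\sqrt\Lambda\,\delta\log\frac e\delta+\frac{C\Lambda D_0}{n}\to0.
\]
So the noise in $\hat\Omega$ is $o_p(s_1^2)$. As in \eqref{eq:negligible}, they also give $\theta'-\beta=O_p(s_1/\sqrt n)$.

Let $\mathcal B$ be the set of users that are clipped at $(\theta',r)$ or have $w_i=0$. By \eqref{eq:laststep} and $\Prob(w_i=0)\le C/H^2$, we have $|\mathcal B|/n=o_p(1)$. Now $g_i(\theta')=s_1w_iS_i/(2K)+A_i(\beta-\theta')$, and clipping multiplies this vector by a number in $[0,1]$. By Cauchy--Schwarz,
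\[
\frac1n\sum_i\Big\|\tilde g_i-\frac{s_1S_i}{2K}\Big\|^2\le2\Lambda^2\|\theta'-\beta\|^2+s_1^2\Big(\frac{|\mathcal B|}{n}\Big)^{1/2}\Big(\frac1n\sum_i\|S_i\|^4\Big)^{1/2}=o_p(s_1^2).
\]
Chebyshev's inequality gives $\frac1n\sum_iS_iS_i^\tr=\Omega+o_p(1)$. Hence $4K^2\hat\Omega/s_1^2=\Omega+o_p(1)$, and so $n\hat V_\DP/s_1^2=\Gamma^{-1}\Omega\Gamma^{-1}+o_p(1)$. The eigenvalues of $\Gamma^{-1}\Omega\Gamma^{-1}$ stay bounded away from zero and infinity. Part (b) now follows from Theorem \ref{thm:main}(c) and Slutsky's lemma.
\end{proof}

\section{Examples}\label{app:examples}
\begin{proof}[Example \ref{ex:mixing}]
Jensen's inequality gives $\E(u^\tr G_iu)^2\le\max_t\E(u^\tr x_{i,t})^4$, so the first two conditions hold for some $K$. Since $G_i^2\preceq(\trace G_i)G_i$ and $\E(\trace G_i)^2\le K^2d^2$, Cauchy--Schwarz gives the third with $m=1$.

For the second claim, write
\[
u^\tr\E[G_i^2]u=\|\E G_iu\|^2+\sum_{j=1}^d\mathrm{Var}\Big(\frac1T\sum_{t=1}^T(x_{i,t})_j\,x_{i,t}^\tr u\Big).
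\]
The summands over $t$ have bounded fourth moments. Davydov's inequality, in the form $|\mathrm{Cov}(Z,Z')|\le8\alpha^{1/2}\|Z\|_{L^4}\|Z'\|_{L^4}$ \citep[Section 1.2, Theorem 3]{doukhan1994}, bounds each variance by a constant times $1/T$. The display is therefore at most a constant times $1+d/T\le2d/\min(d,T)$.
\end{proof}

\begin{proof}[Example \ref{ex:groups}]
The new Gram matrix of user $i$ is $(1,z_i)^\tr(1,z_i)\otimes G_i$. The first factor has norm at most $2$, so the two moment bounds hold with $2K$ in place of $K$. The quadratic form of this matrix at $(u,u')$ is $(u+z_iu')^\tr G_i(u+z_iu')$. Its expectation, averaged over the users, is at least a constant times $\|u\|^2+\|u+u'\|^2\ge(\|u\|^2+\|u'\|^2)/3$.
\end{proof}

\end{document}
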